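\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{{\bf Proof:}}{$\text{ }\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\mathcal Ob}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Derived orbifolds and their truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The truncation functor from quasi-smooth derived orbifolds to $d$-orbifolds is shown to be full and essentially surjective on homotopy categories, and bijective on equivalence classes of objects. This removes from a theorem of Borisov the assumptions of a global chart, of finite type and of trivial isotropy. The fibres of the functor on morphisms are computed, giving a necessary and sufficient condition for injectivity. It is proved that the functor has no section, even over isomorphisms, and that no functor is an equivalence between the two homotopy categories.
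\end{abstract}

\section{Introduction}

Let a finite group $\Gamma$ act on a manifold $V$ and on a vector space $E$, and let
	$$\xymatrix{s:V\ar[r] & E}$$
be an equivariant smooth map. The quotient of $\{s=0\}$ by $\Gamma$ is the local model for moduli spaces in the theory of Kuranishi structures (\cite{FO99}).

If $s$ is not transverse to $0$, one has to decide how much of the equations to remember. Keeping the whole Koszul complex of $s$ leads to the $\infty$-category of quasi-smooth derived manifolds and orbifolds (\cite{Sp10},\cite{BN11},\cite{Nu18},\cite{St23}). Keeping only its quotient
	$$\xymatrix{E^*\otimes C^\infty_V/I\ar[r]^{\quad s} & C^\infty_V/I^2,}$$
where $I$ is generated by the components of $s$, leads to Joyce's $2$-category of $d$-manifolds and $d$-orbifolds (\cite{Jo12}).

\smallskip

Borisov (\cite{Bo12}) constructed a truncation functor $\bT$ from derived manifolds of finite type to $d$-manifolds. He considered objects that are {\it globally} zero loci of sections of vector bundles over manifolds. For these he proved that $\bT$ is full and essentially surjective on homotopy categories, and bijective on equivalence classes of objects. He also showed by an example that $\bT$ is not faithful. As far as we know, this has remained the strongest comparison between the two theories (see the survey in \cite{Ca23}, and the discussion of Kuranishi atlases in \cite{St23}). It excludes isotropy, and it excludes $d$-manifolds with tangent spaces of unbounded dimension.

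We prove the same conclusion for all $d$-manifolds and all $d$-orbifolds (Theorem \ref{Main}). In particular {\it every $d$-orbifold is the truncation of a derived orbifold, unique up to equivalence}. Through the equivalence between $d$-orbifolds and Kuranishi spaces stated in \cite{Jo15}, this applies to Kuranishi spaces as well. We do not treat boundaries or corners.

We also determine what the truncation forgets. On homotopy categories the loss is governed by one sheaf $\delta_X$, which consists of the classes in the first Koszul homology that have a representative with coefficients in $I$. Truncation is injective on all morphisms out of $\bX$ if and only if $\delta_X=0$. Nothing at all is lost when the obstruction spaces have dimension at most $1$, and this bound is sharp (Theorem \ref{Faithfulness}).

Since objects lift uniquely and all morphisms lift, one may hope to choose the lifts functorially. This is impossible: we find two commuting automorphisms of a $d$-manifold that have no commuting lifts. Moreover, the two homotopy categories are not equivalent even as abstract categories (Theorem \ref{NoInverse}).

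\smallskip

The formula for the truncation, and the example from which our counterexamples in section \ref{InverseSection} are built, are Borisov's. Partitions of unity play the same role as in \cite{Jo12} and \cite{Bo12}. Obstruction theory along a Postnikov tower is a standard tool of derived geometry (\cite{TV08},\cite{Nu18}). The module $\delta$ was studied in commutative algebra by Simis and Vasconcelos (\cite{SV81}).

\medskip

The paper is arranged as follows. In sections \ref{StacksSection} and \ref{OrbifoldsSection} we fix the definitions of derived $C^\infty$-stacks and derived orbifolds. In section \ref{MappingSection} we compute the homotopy groups of spaces of morphisms into a derived orbifold.

In section \ref{DStacksSection} we recall $d$-stacks. In section \ref{TruncationSection} we construct the truncation and characterize it by a universal property, which turns questions about $d$-orbifolds into questions about the spaces computed in section \ref{MappingSection}.

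The main theorem is proved in section \ref{ComparisonSection}. Section \ref{FaithfulSection} deals with faithfulness, and section \ref{InverseSection} contains the negative results.

\tableofcontents

\section{Derived orbifolds}

\subsection{Derived $C^\infty$-stacks}\label{StacksSection}

Let $\mathfrak E$ be the category of the spaces $\R^n$ and smooth maps. \underline{A derived $C^\infty$-ring} is a product preserving functor from $\mathfrak E$ to the $\infty$-category of spaces. Such rings are modelled by simplicial $C^\infty$-rings (\cite{Lu09}, section 5.5.9). They are also modelled by \underline{dg $C^\infty$-rings}, i.e. graded commutative dg algebras $\ldots\rightarrow A_1\rightarrow A_0$ with a $C^\infty$-structure on $A_0$. The normalized complex gives an equivalence between the two homotopy theories (\cite{Nu18}, Corollary 2.2.10, and \cite{Ta23}). Sheaves of spaces are taken to be hypercomplete, so that equivalences are detected on stalks.

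\begin{definition}\begin{itemize}
\item \underline{A $C^\infty$-stack} is a $C^\infty$-ringed topos $(X,\cO_X)$, covered by open subtoposes of the form $[\mathbf{Sp}(A)/\Gamma]$, with $A$ a finitely generated $C^\infty$-ring and $\Gamma$ a finite group, s.t. the coarse space $|X|$ is Hausdorff and second countable.
\item \underline{A derived $C^\infty$-stack} is a topos with a sheaf of derived $C^\infty$-rings $\bX=(X,\cA_X)$, s.t. $X$ with $\cO_X:=\pi_0\cA_X$ is a $C^\infty$-stack, and locally $\pi_k\cA_X=0$ for $k\gg 0$.
\end{itemize}\end{definition}
Thus $C^\infty$-stacks are the separated, second countable, locally fair Deligne--Mumford $C^\infty$-stacks of \cite{Jo10}, presented by their \'etale toposes (cf. \cite{Pr96}). A morphism $\bX\rightarrow\bY$ consists of $f:X\rightarrow Y$ and $f^{-1}\cA_Y\rightarrow\cA_X$. We write $Map(\bX,\bY)$ for the space of morphisms, and $[\bX,\bY]$ for its $\pi_0$. Open subtoposes of $X$ correspond to open subsets of $|X|$, and we do not distinguish between them.

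\begin{lemma}\label{Acyclic} Every open cover of a $C^\infty$-stack has a subordinate partition of unity, and $H^i(X,M)=0$ for every $\cO_X$-module $M$ and every $i>0$.\end{lemma}
\begin{proof} Let $q:X\rightarrow|X|$ be the projection. The space $|X|$ is locally compact and paracompact. Averaging bump functions over the groups $\Gamma$, we get partitions of unity in $q_*\cO_X$. On sheaves of real vector spaces $q_*$ is exact, since on stalks it takes invariants of finite groups. Hence $H^i(X,M)=H^i(|X|,q_*M)$, and $q_*M$ is fine.\end{proof}

\subsection{Derived orbifolds}\label{OrbifoldsSection}

\underline{A Kuranishi chart} consists of a finite group $\Gamma$, finite dimensional real representations $R$, $E$, an invariant open $V\subseteq R$, and an equivariant smooth map $s:V\rightarrow E$. We denote by $\bZ(s)$ the space $s^{-1}(0)$ together with the restriction of the Koszul algebra
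	\begin{equation}K(s):=(C^\infty_V\otimes\Lambda^\bullet E^*,\;d=\iota_s).\end{equation}
\begin{definition} \underline{A derived orbifold} is a derived $C^\infty$-stack covered by open substacks equivalent to $[\bZ(s)/\Gamma]$ for Kuranishi charts. It is \underline{a derived manifold} if all isotropy groups are trivial.\end{definition}
There is no bound on the dimensions of the charts or on the orders of the groups. We denote the two $\infty$-categories by $\mathbf{Man}\subset\mathbf{Orb}$.

\smallskip

\'Etale locally a derived orbifold is $\bZ(s)$ for some $s:\R^n\rightarrow\R^m$. This is the homotopy fibre of $s$ over $0$ (\cite{Sp10},\cite{BN11},\cite{Ca23}), that is
	\begin{equation}\label{Fibre}Map(\bX,\bZ(s))\simeq\mathrm{hofib}\big(s:\cA_X(X)^n\longrightarrow\cA_X(X)^m\big).\end{equation}
If $B$ is a dg model of $\cA_X(X)$, points of this fibre are represented by pairs $(b,e)\in B_0^n\times B_1^m$ with $de=s(b)$, i.e. by dg morphisms out of the Koszul algebra.

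Given a point, we can eliminate the transverse equations by the implicit function theorem, and so assume that the point is $0$ and that the Jacobian $Ds(0)$ vanishes. We call such an \'etale chart \underline{minimal}. Then $\R^n$ and $\R^m$ are the \underline{tangent} and the \underline{obstruction} spaces at the point.

We will often use $\bL:=\bZ(\R^0\rightarrow\R)$. It is a point with the ring $\R\oplus\R\theta$, where $\deg\theta=1$. By (\ref{Fibre}), $Map(\bX,\bL)$ is the loop space of $\cA_X(X)$.

\subsection{Mapping spaces}\label{MappingSection}

Fix a derived $C^\infty$-stack $\bX$, a derived orbifold $\bY$, and a morphism $f:(X,\cO_X)\rightarrow(Y,\cO_Y)$. Let $Map_f(\bX,\bY)$ be the homotopy fibre of $Map(\bX,\bY)$ over $f$. It is the space of lifts of $f^{-1}\cA_Y\rightarrow\cO_X$ to $\cA_X$.

For an $\cO_X$-module $M$ and $j\geq 2$, let $\mathcal D(M[j])$ be the sheaf of spaces of lifts of the same map to the trivial square-zero extension $\cO_X\oplus M[j]$. It is pointed, and $\mathcal D(M[j])\simeq\Omega\mathcal D(M[j+1])$. By (\ref{Fibre}), \'etale locally it is the homotopy fibre of
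	\begin{equation}\label{Jacobian}\xymatrix{f^*(Ds):M^n[j]\ar[r] & M^m[j].}\end{equation}
So it has only two homotopy sheaves, locally the kernel and the cokernel of $f^*(Ds):M^n\rightarrow M^m$. They are additive functors of $M$, compatible with restriction, hence they are $\cO_X$-modules. The kernel, in degree $j$, is the sheaf $\mathcal T_f(M)$ of $C^\infty$-derivations $f^{-1}\cO_Y\rightarrow M$. The cokernel, in degree $j-1$, is $f^*\Ob_Y\otimes M$. Here \underline{the obstruction sheaf} $\Ob_Y$ is the cokernel obtained for $f=Id$ and $M=\cO_Y$, and the tensor product is over $\cO_X$.

The following lemma is well known. We include the construction, since we need its naturality.
\begin{lemma}\label{Postnikov} Let $\cA$ be a sheaf of derived $C^\infty$-rings, and let $k\geq 1$. There is a homotopy pullback square over $\pi_0\cA$, natural in $\cA$:
	\begin{equation}\xymatrix{\tau_{\leq k}\cA\ar[d]\ar[r] & \pi_0\cA\ar[d]^{(Id,0)}\\
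	\tau_{\leq k-1}\cA\ar[r] & \pi_0\cA\oplus\pi_k\cA[k+1]}\end{equation}\end{lemma}
\begin{proof} Let $A$ be a dg $C^\infty$-ring, and let $A'$ be its quotient by $dA_{k+1}$ and by all elements of degree $>k$. Then $A'$ represents $\tau_{\leq k}A$, the module $M:=\pi_kA$ is a dg ideal in $A'$, and $A'/M$ represents $\tau_{\leq k-1}A$.

Let $C:=A'\oplus M[k+1]$ be the trivial square-zero extension of graded rings, with $A'$ acting through $\pi_0A$. Extend the differential to $M[k+1]$ by the inclusion $M\subseteq A'_k$. The Leibniz rule holds, because $M$ is annihilated by $dA'_1$ and by elements of positive degree. The map $C\rightarrow A'/M$ is a quasi-isomorphism. The map $C\rightarrow\pi_0A\oplus M[k+1]$ is surjective, and the preimage of $\pi_0A$ is $A'$. This gives the square.

The construction is functorial and preserves quasi-isomorphisms and filtered colimits. So we can apply it to sections and sheafify.\end{proof}

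\begin{proposition}\label{MappingSpaces}\begin{itemize}
\item[1.] The set $\pi_0Map_f(\bX,\bY)$ is non-empty, and it is a torsor under $H^0(X,f^*\Ob_Y\otimes\pi_1\cA_X)$.
\item[2.] For every $k\geq 1$ and every base point there is an exact sequence
	$$0\rightarrow H^0(f^*\Ob_Y\otimes\pi_{k+1}\cA_X)\rightarrow\pi_kMap_f(\bX,\bY)\rightarrow H^0(\mathcal T_f(\pi_k\cA_X))\rightarrow 0.$$
\end{itemize}
Both are natural for restriction to open subsets, and for morphisms $\cA_X\rightarrow\cA'_X$ over $\cO_X$.\end{proposition}
\begin{proof} Let $S_k$ be the space of lifts of $f^{-1}\cA_Y\rightarrow\cO_X$ to $\tau_{\leq k}\cA_X$. Then $S_0$ is a point, and $Map_f(\bX,\bY)=\lim S_k$, because $\cA_X$ is locally truncated. By Lemma \ref{Postnikov}, $S_k$ is the homotopy fibre of a map $S_{k-1}\rightarrow D_k$, where $D_k$ is the space of global sections of $\mathcal D(\pi_k\cA_X[k+1])$.

The two homotopy sheaves of $\mathcal D(\pi_k\cA_X[k+1])$ are acyclic by Lemma \ref{Acyclic}. Therefore $D_k$ is connected, and its only homotopy groups are
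	\begin{equation}\pi_kD_k=H^0(f^*\Ob_Y\otimes\pi_k\cA_X),\qquad\pi_{k+1}D_k=H^0(\mathcal T_f(\pi_k\cA_X)).\end{equation}
In particular $S_1$ is a space of paths between two points of $D_1$, so $\pi_0S_1$ is a torsor under $\pi_1D_1$.

All fibres of $S_k\rightarrow S_{k-1}$ are equivalent to $\Omega D_k$. By induction $S_k$ is $k$-truncated, and for $k\geq 1$ we have $\pi_kS_k=\pi_{k+1}D_k$ and an exact sequence
	\begin{equation}0\rightarrow\pi_{k+1}D_{k+1}\rightarrow\pi_kS_{k+1}\rightarrow\pi_kS_k\rightarrow 0.\end{equation}
For $k\geq 0$ and $l\geq k+2$ the map $\pi_kS_l\rightarrow\pi_kS_{l-1}$ is bijective. So each homotopy group stabilizes along the tower, and both statements pass to the limit. Naturality follows from that of Lemma \ref{Postnikov}.\end{proof}

\smallskip

Suppose that $X$ is a point, $B$ is a dg model of $\cA_X$, and $\bY=\bZ(s)$. Then the homotopy exact sequence of (\ref{Fibre}) makes the first statement explicit. Fix $b\in B_0^n$ lifting $f$. Every class in $\pi_0Map_f(\bX,\bY)$ is represented by a pair $(b,e)$, and
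	\begin{equation}\label{Explicit}(b,e)\sim(b,e')\quad\Longleftrightarrow\quad[e-e']\in Ds(b)\cdot(\pi_1B)^n.\end{equation}

\section{D-orbifolds}

\subsection{The $2$-category of $d$-stacks}\label{DStacksSection}

We recall the definitions of \cite{Jo12}, written with derivations as in \cite{Bo12}. \underline{A $d$-ring} is a $C^\infty$-ring $\cO'$ with a morphism of $\cO'$-modules $d:\cE\rightarrow\cO'$, s.t. $(d\cE)\cE=0$. \underline{A $d$-stack} $\uX$ is a topos $X$ with a sheaf of $d$-rings $\cE_X\rightarrow\cO'_X$, s.t. $X$ with $\cO_X:=\cO'_X/d\cE_X$ is a $C^\infty$-stack.\footnote{On these stacks all $\cO_X$-modules are quasi-coherent (\cite{Jo10}).}

\underline{A $1$-morphism} $\uX\rightarrow\uY$ is a morphism of toposes $f:X\rightarrow Y$ with a morphism of sheaves of $d$-rings
	\begin{equation}f':f^{-1}\cO'_Y\rightarrow\cO'_X,\qquad f'':f^{-1}\cE_Y\rightarrow\cE_X.\end{equation}
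\underline{A $2$-morphism} $(f,f',f'')\Rightarrow(g,g',g'')$ is an isomorphism $f\cong g$, which we use to identify $f^{-1}$ with $g^{-1}$, and a $C^\infty$-derivation $\eta:f^{-1}\cO'_Y\rightarrow\cE_X$, s.t.
	\begin{equation}\label{TwoMorphism}g'=f'+d\circ\eta,\qquad g''=f''+\eta\circ d.\end{equation}
Vertical composition adds derivations. For any $1$-morphism $\phi=(f,f',f'')$ and any derivation $\eta$, (\ref{TwoMorphism}) defines another $1$-morphism, which we denote by $\phi+\eta$. We write $Hom(\uX,\uY)$ for the groupoid of morphisms, and $[\uX,\uY]$ for its $\pi_0$.

A $d$-ring gives a groupoid in $C^\infty$-rings $\cO'\oplus\cE\rightrightarrows\cO'$. The arrows form the trivial square-zero extension, and $(a,e)$ goes from $a$ to $a+de$. Morphisms of $d$-rings are exactly the internal functors between these groupoids. Derivations satisfying (\ref{TwoMorphism}) are exactly the internal natural transformations, via $a\mapsto(f'a,\eta a)$. Taking nerves, we obtain a functor $\bN$ from $d$-stacks to derived $C^\infty$-stacks. The structure sheaf of $\bN\uX$ has the dg model $\cE_X\rightarrow\cO'_X$.

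\begin{definition} For a Kuranishi chart put $K=K(s)$ and $I=dK_1$. \underline{The standard model} $\underline Z(s)$ is $s^{-1}(0)$ with the sheaf of $d$-rings
	\begin{equation}\label{Standard}\xymatrix{K_1/IK_1\ar[r]^{\quad d} & K_0/I^2.}\end{equation}
\underline{A $d$-orbifold} is a $d$-stack covered by open substacks equivalent to $[\underline Z(s)/\Gamma]$. It is \underline{a $d$-manifold} if all isotropy groups are trivial.\end{definition}
We denote the two $2$-categories by $\underline{Man}\subset\underline{Orb}$. As in \cite{Bo12}, the virtual dimension $\dim R-\dim E$ need not be constant. Truncation will preserve it, so our results hold equally with that requirement.

\subsection{Truncation of derived orbifolds}\label{TruncationSection}

\begin{definition} \underline{A truncation} of a derived orbifold $\bY$ is a $d$-stack $\uY$ with a morphism $\epsilon:\bN\uY\rightarrow\bY$, which is the identity on the underlying $C^\infty$-stacks, s.t. for every $d$-stack $\uX$ the map
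	\begin{equation}\label{Universal}\xymatrix{Hom(\uX,\uY)\ar[r] & Map(\bN\uX,\bY)}\end{equation}
is an equivalence.\end{definition}

\begin{lemma}\label{Locality} If $\epsilon$ is a truncation, so is its restriction to any open subset of $Y$. If $\epsilon$ is a truncation over each member of an open cover, it is a truncation.\end{lemma}
\begin{proof} Factoring through an open subset is a condition on the morphism of toposes $f:X\rightarrow Y$. This proves the first claim.

For the second, fix $f$. The fibres over $f$ of the two sides of (\ref{Universal}) are global sections of presheaves on $|X|$, and the map between these presheaves is an equivalence on all sufficiently small open sets. The right hand presheaf is a sheaf, so it is enough to see that the left hand one is a stack. Clearly $2$-morphisms glue. Let $\phi_i$ be $1$-morphisms on an open cover, and let $\eta_{ij}:\phi_i\Rightarrow\phi_j$ be a cocycle. Choose a partition of unity $\{\rho_k\}$ and put $\eta_i:=\sum_k\rho_k\eta_{ik}$. Then $\eta_i-\eta_j=\eta_{ij}$, so the morphisms $\phi_i+\eta_i$ agree on overlaps, and they glue to the required morphism.\end{proof}

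\begin{proposition}\label{Existence} Every derived orbifold has a truncation, and it is a $d$-orbifold. The quotient map from $K(s)$ to (\ref{Standard}) exhibits $[\underline Z(s)/\Gamma]$ as a truncation of $[\bZ(s)/\Gamma]$.\end{proposition}
\begin{proof} Cover $\bY$ by charts $Y_a$, with $V_a\subseteq R_a$. The ring $C^\infty(R_a)$, with its $\Gamma_a$-action, defines a locally constant sheaf $P_a$ on $Y_a$. It maps to $\cA_Y|_{Y_a}$, surjectively on $\pi_0$. Let $P$ be the sheaf of derived $C^\infty$-rings on $Y$ freely generated by the $P_a$, i.e. a morphism out of $P$ is a family of morphisms out of the $P_a$, each defined over $Y_a$. The stalk of $P$ at $y$ is the coproduct of the free rings $C^\infty(R_a)$ with $y\in Y_a$. Hence $P$ is a sheaf of ordinary $C^\infty$-rings.

The \v Cech nerve of $P\rightarrow\tau_{\leq 1}\cA_Y$ is a groupoid $G=(P_1\rightrightarrows P)$ in sheaves of ordinary $C^\infty$-rings, with quotient $\tau_{\leq 1}\cA_Y$. Let $\mathcal N\subset P_1$ be the kernel of the source map, and let $d:\mathcal N\rightarrow P$ be the restriction of the target map. Its image $I$ is the kernel of $P\rightarrow\cO_Y$. In a groupoid in rings the kernels of the source and of the target annihilate each other, so $\mathcal N^2=I\mathcal N$. Following \cite{Bo12} we put
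	\begin{equation}\label{Formula}\cO'_Y:=P/I^2,\qquad\cE_Y:=\mathcal N/\mathcal N^2.\end{equation}
This is a $d$-stack $\uY$. Its groupoid is a quotient of $G$, which gives $\epsilon:\bN\uY\rightarrow\bY$.

To check (\ref{Universal}), fix $\uX$ and $f:X\rightarrow Y$. Let $H$ be the groupoid $\cO'_X\oplus\cE_X\rightrightarrows\cO'_X$, and let $\mathcal B$ be its quotient, i.e. the structure sheaf of $\bN\uX$. Since $d\cE_X\oplus\cE_X$ is a square-zero ideal, every functor $f^{-1}G\rightarrow H$ kills $\mathcal N^2$ and $I^2$, and every natural transformation kills $I^2$. So the fibre of $Hom(\uX,\uY)$ over $f$ is the groupoid $Hom(f^{-1}G,H)$ of internal functors. As $\mathcal B$ is $1$-truncated, it remains to show that
	\begin{equation}\label{Groupoids}\xymatrix{Hom(f^{-1}G,H)\ar[r] & Map(f^{-1}\tau_{\leq 1}\cA_Y,\mathcal B)}\end{equation}
is an equivalence.

Each of the two groupoids is the \v Cech nerve of the map to its quotient. We use descent in the $\infty$-topos of functors from $\mathfrak E$ to sheaves on $X$. It shows that homotopies between the maps induced by two functors are the same as natural transformations, so (\ref{Groupoids}) is fully faithful. It also shows that a map is in the essential image as soon as the composite $f^{-1}P\rightarrow\mathcal B$ lifts to $\cO'_X$.

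By the definition of $P$, it is enough to lift each $f^{-1}P_a\rightarrow\mathcal B$ over $f^{-1}(Y_a)$. Lifts exist locally, because $P_a$ is locally a finitely generated free ring. They form a torsor under the $\cO_X$-module of derivations $f^{-1}P_a\rightarrow\cE_X$. By Lemma \ref{Acyclic} this torsor has a section. Thus $\epsilon$ is a truncation.

Now suppose that there is a single chart, and work at a point $y$. The kernel $\mathfrak n$ of $C^\infty(R)\rightarrow K_0$ consists of the functions vanishing near $y$. It satisfies $\mathfrak n=\mathfrak n^2\subseteq I^2$, so $P/I^2=K_0/I^2$. Also
	\begin{equation}\mathcal N=P\times_{K_0}(K_1/dK_2)\end{equation}
is an extension of $K_1/dK_2$ by $\mathfrak n$, and $\mathfrak n=\mathfrak n^2\subseteq I\mathcal N$. As $dK_2\subseteq IK_1$, we get $\mathcal N/I\mathcal N=K_1/IK_1$. So (\ref{Formula}) is the standard model, and $\epsilon$ is the quotient map. Truncations are unique up to equivalence, hence by Lemma \ref{Locality} every truncation is a $d$-orbifold.\end{proof}

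\smallskip

Because of the universal property, truncations assemble into a functor
	\begin{equation}\xymatrix{\bT:\mathbf{Orb}\ar[r] & \underline{Orb},}\end{equation}
which preserves finite products and does not change the underlying $C^\infty$-stack. On mapping spaces it is the restriction along $\epsilon$:
	\begin{equation}\label{Restriction}Map(\bX,\bY)\longrightarrow Map(\bN\bT\bX,\bY)\simeq Hom(\bT\bX,\bT\bY).\end{equation}
On derived manifolds of finite type this is the functor of \cite{Bo12}. Indeed, that functor is defined by taking a natural quotient of a simplicial structure sheaf, and on Kuranishi charts this quotient is (\ref{Standard}). By Lemma \ref{Locality} it is a truncation in our sense.

\begin{definition} We denote by $\delta_X\subseteq\pi_1\cA_X$ the kernel of the map induced by $\epsilon:\bN\bT\bX\rightarrow\bX$ on $\pi_1$.\end{definition}
Since $\epsilon$ is natural, pullback along morphisms preserves these subsheaves. In a chart
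	\begin{equation}\label{Delta}\delta_X=\big(Ker(d:K_1\rightarrow K_0)\cap IK_1\big)/dK_2.\end{equation}
If $e\in K_1$ and $de\in I^2=d(IK_1)$, then $e$ is congruent to a cycle modulo $IK_1$. So $\epsilon$ is surjective on $\pi_1$, and the homotopy sheaves of $\bN\bT\bX$ are $\cO_X$ and $\pi_1\cA_X/\delta_X$.

\subsection{The comparison}\label{ComparisonSection}

Let $\bX,\bY$ be derived orbifolds, and let $f$ be a morphism between the underlying $C^\infty$-stacks. Let $Hom_f(\bT\bX,\bT\bY)$ be the homotopy fibre over $f$, and put
	\begin{equation}\mathcal K_f:=Im\big(f^*\Ob_Y\otimes\delta_X\longrightarrow f^*\Ob_Y\otimes\pi_1\cA_X\big).\end{equation}
\begin{proposition}\label{Fullness}\begin{itemize}
\item[1.] The map $\pi_0Map_f(\bX,\bY)\rightarrow\pi_0Hom_f(\bT\bX,\bT\bY)$ is surjective, and its fibres are torsors under $H^0(X,\mathcal K_f)$.
\item[2.] The image of the induced map on $\pi_1$ is the image of $H^0(\mathcal T_f(\pi_1\cA_X))$ in $\pi_1Hom_f(\bT\bX,\bT\bY)=H^0(\mathcal T_f(\pi_1\cA_X/\delta_X))$.
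\item[3.] The map $[\bX,\bY]\rightarrow[\bT\bX,\bT\bY]$ is surjective. Its fibre through a morphism lying over $f$ is a point if $H^0(X,\mathcal K_f)=0$, and is infinite otherwise. If $\bY$ is a derived manifold, this fibre is a torsor under $H^0(X,\mathcal K_f)$.
\end{itemize}\end{proposition}
\begin{proof} By (\ref{Restriction}) we can apply Proposition \ref{MappingSpaces} to both $\bX$ and $\bN\bT\bX$. The sequence
	\begin{equation}0\rightarrow\mathcal K_f\rightarrow f^*\Ob_Y\otimes\pi_1\cA_X\rightarrow f^*\Ob_Y\otimes(\pi_1\cA_X/\delta_X)\rightarrow 0\end{equation}
is exact, and by Lemma \ref{Acyclic} it remains exact on global sections. The first two claims now follow from naturality.

The classes in $[\bX,\bY]$ lying over $f$ are the orbits of $Aut(f)$ on $\pi_0Map_f(\bX,\bY)$, and similarly for the truncations. Hence the map in the third claim is surjective, and its fibre through $\Phi$ is the image of the torsor $\Phi+H^0(X,\mathcal K_f)$ in the set of orbits. If $\bY$ is a derived manifold, $Aut(f)$ is trivial.

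In general, let $\zeta\in H^0(X,\mathcal K_f)$ have a non-zero germ at $x$. The classes $\Phi+\lambda\zeta$, $\lambda\in\R$, remain distinct on every neighbourhood of $x$. The germ at $x$ of an automorphism of $f$ is determined by its value in the finite isotropy group of $f(x)$. Therefore each orbit contains only finitely many of these classes.\end{proof}

\smallskip

The next statement is local, and for manifolds it is in \cite{Bo12}.
\begin{proposition}\label{Detection} If $\Phi:\bX\rightarrow\bY$ is a morphism in $\mathbf{Orb}$ and $\bT\Phi$ is an equivalence, then $\Phi$ is an equivalence.\end{proposition}
\begin{proof} The underlying morphism of $C^\infty$-stacks is an equivalence, so we only have to consider stalks. Choose minimal charts $s:\R^n\rightarrow\R^m$ and $t:\R^{n'}\rightarrow\R^{m'}$ at a point $x$ and at its image. By (\ref{Fibre}), the germ of $\Phi$ is represented by a germ $\phi:(\R^n,0)\rightarrow(\R^{n'},0)$ and a matrix of germs $\psi$, s.t. $t\circ\phi=\psi\cdot s$.

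Since $Ds(0)=0$, the space $Map_x(\bL,\bX)$ has $\pi_0=\R^m$ and $\pi_1=\R^n$. On these $\Phi$ acts by $\psi(0)$ and $D\phi(0)$. But $\bL=\bN\bT\bL$, so $Map_x(\bL,\bX)\simeq Hom_x(\bT\bL,\bT\bX)$, and the same holds for $\bY$. Hence $\psi(0)$ and $D\phi(0)$ are invertible, and $(\phi,\psi)$ is an isomorphism between the stalks of the Koszul algebras.\end{proof}

\smallskip

Fullness is now known over arbitrary open sets. This lets us construct lifts of objects by gluing two pieces at a time, and then no cocycle conditions appear.
\begin{proposition}\label{Lifting} Every $d$-orbifold $\uX$ is a truncation of a derived orbifold.\end{proposition}
\begin{proof} Let $\mathcal B$ be the structure sheaf of $\bN\uX$. For an open $U\subseteq X$, let $\mathcal C(U)$ be the $\infty$-category of sheaves of derived $C^\infty$-rings $\cA$ on $U$ with a morphism $\epsilon:\cA\rightarrow\mathcal B|_U$. These form a sheaf of $\infty$-categories. Call $(\cA,\epsilon)$ \underline{an enhancement} if $(U,\cA)$ is a derived orbifold and $\epsilon$ is a truncation. By Lemma \ref{Locality} this is a local condition, and by Proposition \ref{Existence} enhancements exist locally.

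Any two enhancements $(\cA,\epsilon)$, $(\cA',\epsilon')$ over the same $U$ are equivalent in $\mathcal C(U)$. Indeed, Proposition \ref{Fullness}.1 with $f=Id$ gives $\Phi:\cA'\rightarrow\cA$ with $\epsilon\circ\Phi\simeq\epsilon'$. The truncation of $\Phi$ is isomorphic to the identity, so $\Phi$ is an equivalence by Proposition \ref{Detection}.

Choose a countable open cover $U_1,U_2,\ldots$ by sets admitting enhancements, and put $W_k:=U_1\cup\ldots\cup U_k$. We have
	\begin{equation}\mathcal C(W_{k+1})\simeq\mathcal C(W_k)\underset{\mathcal C(W_k\cap U_{k+1})}\times\mathcal C(U_{k+1}),\qquad\mathcal C(X)\simeq\lim_k\mathcal C(W_k).\end{equation}
An enhancement over $W_k$ and one over $U_{k+1}$ are equivalent over the intersection. By the first formula, the former extends to $W_{k+1}$. Inductively we obtain enhancements over all $W_k$, with an equivalence between each one and the restriction of the next. This is an object of the limit in the second formula, and it is an enhancement over $X$.\end{proof}

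\smallskip

If $\bT\bX$ and $\bT\bY$ are equivalent, an equivalence lifts to a morphism $\bX\rightarrow\bY$ by Proposition \ref{Fullness}, and the lift is an equivalence by Proposition \ref{Detection}. Together with Proposition \ref{Lifting} this proves our main result.
\begin{theorem}\label{Main} The truncation functors
	\begin{equation}\xymatrix{\bT:\mathbf{Orb}\ar[r] & \underline{Orb}, & \bT:\mathbf{Man}\ar[r] & \underline{Man}}\end{equation}
induce functors between the homotopy categories that are full, essentially surjective and reflect isomorphisms. They are bijective on equivalence classes of objects.\end{theorem}

\subsection{Faithfulness}\label{FaithfulSection}

By Proposition \ref{Fullness}, the map $[\bX,\bY]\rightarrow[\bT\bX,\bT\bY]$ is bijective exactly when $H^0(X,\mathcal K_f)=0$ for all $f$. We now turn this into conditions on the source alone and on the target alone.
\begin{theorem}\label{Faithfulness}\begin{itemize}
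\item[1.] For a derived orbifold $\bX$, the map $[\bX,\bY]\rightarrow[\bT\bX,\bT\bY]$ is bijective for all $\bY$ if and only if $\delta_X=0$.
\item[2.] For a derived orbifold $\bY$, this map is bijective for all $\bX$ if and only if $\bY$ is an ordinary orbifold.
\item[3.] If the obstruction spaces of $\bX$ have dimension at most $1$, then the map $Map(\bX,\bY)\rightarrow Hom(\bT\bX,\bT\bY)$ is an equivalence for all $\bY$. On the other hand, there is a derived manifold with one point, a $1$-dimensional tangent space and a $2$-dimensional obstruction space, for which $\delta\neq 0$.
\end{itemize}\end{theorem}
\begin{proof} 1. If $\delta_X=0$, all $\mathcal K_f$ vanish. Suppose that the stalk $\delta_{X,x}$ is non-zero. If $\bX$ is a derived manifold, we can take $\bY=\bL$, and then $\mathcal K_f=\delta_X$ has a non-zero section.

In general, choose a chart $U=[\bZ(s)/\Gamma]$ in which $\Gamma$ fixes $x$, and let $F$ be the regular representation of $\Gamma$. Choose an invariant function $\rho$ on $V$ that vanishes near $x$ and equals $1$ outside an invariant compact set. Let $C\subseteq U$ be the compact set that it cuts out. Consider the chart
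	\begin{equation}V\times F\longrightarrow E\times F,\qquad(v,u)\longmapsto(s(v),\rho(v)u).\end{equation}
Its projection to $U$ is an equivalence over $U\setminus C$. Gluing it to $\bX\setminus C$, we get $\bY\rightarrow\bX$. The space $|Y|$ is Hausdorff, since it is so over $U$ and over $X\setminus C$, and thus $\bY$ is a derived orbifold.

Let $f$ be the section $u=0$. Near $x$ the sheaf $f^*\Ob_Y$ has a direct summand $F\otimes\cO_X$, so $\mathcal K_f$ has a direct summand $F\otimes\delta_X$. Now $(F\otimes\delta_{X,x})^\Gamma\cong\delta_{X,x}\neq 0$. Multiplying a non-zero invariant germ by a bump function, we get $H^0(X,\mathcal K_f)\neq 0$.

3. Every point has an \'etale chart with at most one equation $s$. There $\pi_k\cA_X=0$ for $k\geq 2$. For germs of smooth functions $as^2=0$ implies $as=0$, so $\delta_X=0$ by (\ref{Delta}). Hence $\epsilon:\bN\bT\bX\rightarrow\bX$ is an equivalence, and so is (\ref{Restriction}).

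For the example, let $g(x)=e^{-1/x}$ for $x>0$ and $g(x)=0$ for $x\leq 0$. Put $s=(s_1,s_2):=(g(x),g(-x))$, with Koszul generators $e_1,e_2$. Since $s_1s_2=0$, the element $s_2e_1\in IK_1$ is a cycle. If it were a boundary $h(s_2e_1-s_1e_2)$, then near $0$ we would have $h=1$ for $x<0$ and $h=0$ for $x>0$. This is impossible, so $\delta\neq 0$.

2. The derived orbifold $\bY$ is ordinary exactly when $\Ob_Y=0$, and then all $\mathcal K_f$ vanish. Otherwise let $f$ be the constant map from the example just constructed to a point with non-zero obstruction space. Then $f^*\Ob_Y$ is free and non-zero, so $H^0(X,\mathcal K_f)\neq 0$.\end{proof}

\smallskip

In particular, by Theorem \ref{Main}, $\bT$ is an equivalence of $\infty$-categories between the full subcategories of objects whose obstruction spaces have dimension at most $1$.

\subsection{Non-existence of an inverse}\label{InverseSection}

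Let $\mathbf Q:=\bZ(x^2,xy,y^2)$ be the derived manifold used in \cite{Bo12} to disprove faithfulness, and let $\bW:=\mathbf Q\times\bL$. Both have one point. The Koszul algebra $K$ of $\bW$ is generated over the ring $K_0$ of germs at $0\in\R^2$ by $e_1,e_2,e_3,\theta$, with
	\begin{equation}de_1=x^2,\quad de_2=xy,\quad de_3=y^2,\quad d\theta=0.\end{equation}
Here $I=\m^2$, where $\m\subset K_0$ is the maximal ideal. Consider the cycles
	\begin{equation}z:=ye_1-xe_2,\qquad w:=yz=y^2e_1-xye_2.\end{equation}
The class of $w$ lies in $\delta_W$, and it is pulled back from $\delta_Q$. The module $dK_2$ is generated by $I\theta$ and by
	$$x^2e_2-xye_1,\qquad x^2e_3-y^2e_1,\qquad xye_3-y^2e_2.$$
A real linear combination of these three elements that does not involve $e_3$ is a multiple of the first. So, comparing quadratic terms, we find
	\begin{equation}\label{NotBoundary}w\notin dK_2+\m^3K_1.\end{equation}
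We will also use $\mathbf D:=\bZ(u^2)$, the spectrum of the dual numbers.

\begin{proposition}\label{Commutator} In the homotopy category, $\bT\bW$ has two commuting automorphisms, no lifts of which to $\bW$ commute.\end{proposition}
\begin{proof} Let $\alpha,\beta$ be the automorphisms of $K$ that fix $K_0$ and the $e_i$, with
	\begin{equation}\alpha(\theta):=\theta+z,\qquad\beta(\theta):=(1+y)\theta.\end{equation}
Then $\alpha\beta(\theta)-\beta\alpha(\theta)=w\in IK_1$, so their truncations commute.

Let $\alpha',\beta'$ be any lifts of these truncations. Apply (\ref{Explicit}) to $K$ and to its quotient (\ref{Standard}), whose $\pi_1$ is $\pi_1K/\delta_W$. We see that $\alpha',\beta'$ can be represented by $K_0$-linear dg endomorphisms, whose values on $e_i,\theta$ differ from those of $\alpha,\beta$ by cycles in $\m^2K_1$. Write
	\begin{equation}\alpha'(\theta)=\theta+z+c,\qquad\beta'(\theta)=(1+y)\theta+c',\qquad c,c'\in\m^2K_1.\end{equation}
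Modulo $\m^3K_1$ both maps fix every element of $\m^2K_1$, and they fix $z$. Therefore
	\begin{equation}\alpha'\beta'(\theta)\equiv(1+y)(\theta+z)+c+c',\qquad\beta'\alpha'(\theta)\equiv(1+y)\theta+z+c+c'.\end{equation}
The difference is $w$. By (\ref{NotBoundary}) the two composites act differently on the class of $\theta$ in $\pi_1K$, so they are not homotopic.\end{proof}

\smallskip

To exclude arbitrary equivalences, we have to recognize some objects in categorical terms. Let $\mathcal H$ be the homotopy category of any of $\mathbf{Orb}$, $\underline{Orb}$, $\mathbf{Man}$, $\underline{Man}$. It has finite products and a terminal object $*$. An object has one point exactly when it receives a unique morphism from $*$. We call a morphism \underline{constant} if it factors through $*$. In the following lemma we use the same letters for objects and their truncations.

\begin{lemma}\label{Recognition}\begin{itemize}
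\item[1.] For orbifolds, the objects $[*/\Gamma]$ are exactly the one-point objects that receive only finitely many morphisms from each one-point object. An object has trivial isotropy groups exactly when all morphisms to it from the objects $[*/\Gamma]$ are constant.
\item[2.] For manifolds, $\bL$ is up to isomorphism the only non-terminal one-point object $G$ that has a commutative monoid of endomorphisms and admits a multiplication $G\times G\rightarrow G$ for which the point is a two-sided unit.
\end{itemize}\end{lemma}
\begin{proof} 1. Morphisms from a one-point object with isotropy $\Gamma'$ to $[*/\Gamma]$ are conjugacy classes of homomorphisms $\Gamma'\rightarrow\Gamma$, so there are finitely many. Any other one-point object has a non-zero tangent or obstruction space. It then receives infinitely many morphisms from $\mathbf D$ or from $\bL$ respectively, as the isotropy group is finite. This holds on both sides, since $\delta$ vanishes for $\mathbf D$ and $\bL$. For the second statement, note that the inclusion of $[*/\Gamma_x]$ at a point with isotropy $\Gamma_x\neq 1$ is not constant, while every morphism from $[*/\Gamma]$ to an object with trivial isotropy is.

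2. The object $\bL$ has the multiplication $\theta\mapsto\theta_1+\theta_2$. Conversely, let $G$ have one point and a unital multiplication. Present it by a minimal chart $s:\R^n\rightarrow\R^m$, and suppose that $n>0$. We argue as for Cartier's theorem on group schemes. Composing the multiplication with a non-zero tangent vector, we get a morphism $G\times\mathbf D\rightarrow G$. On the underlying $C^\infty$-schemes it has the form $x\mapsto x+u\xi(x)$, where $\xi$ is a germ of a vector field with $\xi(0)\neq 0$ and $\xi(s_i)\in(s_1,\ldots,s_m)$. Along the integral curve of $\xi$ through $0$, the map $s$ satisfies a linear homogeneous differential equation with initial value $0$. So the curve lies in $s^{-1}(0)=\{0\}$, a contradiction.

Hence $n=0$ and $G=\bL^m$. On both sides its endomorphisms form the multiplicative monoid of real $m\times m$ matrices. This is commutative only for $m\leq 1$.\end{proof}

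\begin{theorem}\label{NoInverse} The following statements hold both for manifolds and for orbifolds.
\begin{itemize}
\item[1.] The functor induced by $\bT$ between the homotopy categories has no section up to natural isomorphism, even over the subcategory of isomorphisms.
\item[2.] The two homotopy categories are not equivalent.
\item[3.] On homotopy classes of $2$-morphisms $\bT$ is neither full nor faithful.
\end{itemize}\end{theorem}
\begin{proof} 1. By Theorem \ref{Main}, a section $S$ would give an isomorphism $S(\bT\bW)\cong\bW$ lifting the given $\bT S(\bT\bW)\cong\bT\bW$. We would obtain a homomorphic section of $Aut(\bW)\rightarrow Aut(\bT\bW)$, contradicting Proposition \ref{Commutator}.

2. By Lemma \ref{Recognition}, an equivalence for orbifolds restricts to one for manifolds, and the latter matches $\bL$ with $\bT\bL$. Write $L$ for either of these objects. Let $G$ be a one-point object. Call $c:G\rightarrow L$ \underline{rigid} if $c\circ a=c\circ pr_G$ for every $a:G\times L\rightarrow G$ that restricts to the identity on $G\times *$. An equivalence preserves rigid morphisms and constant morphisms.

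For $d$-manifolds every rigid morphism is constant. Indeed, let $G=\underline Z(s)$. A morphism $c$ is an element $\sum c_ie_i$ of the kernel of $d$ on the free $\cO_G$-module $\cE_G$, and different elements are not $2$-isomorphic. Let $a_i$ send $e_i$ to $e_i+\theta$ and fix the other generators. Then $c\circ a_i-c\circ pr_G=c_i\theta$ in $\cE_G\oplus\cO_G\theta$. So rigidity forces all $c_i$ to vanish.

For derived manifolds, consider the morphism $\mathbf Q\rightarrow\bL$ given by $w$. It is not constant, by (\ref{NotBoundary}). For any $a:\bW\rightarrow\mathbf Q$ we have $a^*w\in\delta_W$. Since $I\theta\subseteq dK_2$, formula (\ref{Delta}) gives $\delta_W=pr^*\delta_Q$. Thus an element of $\delta_W$ is determined by its restriction to $\mathbf Q\times *$. If $a$ restricts to the identity there, we get $a^*w=pr^*w$. So $w$ is rigid, and there can be no equivalence.

3. Consider the morphism $\bW\rightarrow\mathbf D$ that sends $u$ to $y$ and the Koszul generator to $e_3$. For the underlying $f$ we have $\mathcal T_f(M)=Ker(2y:M\rightarrow M)$. The class of $z$ lies in $\mathcal T_f(\pi_1K/\delta_W)$. Each of its lifts to $\pi_1K$ is represented by $z+c$ with $c\in\m^2K_1$, and $y(z+c)$ is not a boundary by (\ref{NotBoundary}). By Proposition \ref{Fullness}.2, this $2$-morphism does not lift.

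Finally, $\pi_1Map(\bL\times\bL,\bL)=\pi_2(\Lambda^\bullet\R^2)=\R$. On the other hand $\cO'=\R$ for $\bT\bL$, so all $2$-morphisms between morphisms to $\bT\bL$ are identities.\end{proof}

\end{document}
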